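\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Plurifinely plurisubharmonic functions]{A short proof of the characterization of plurifinely plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31C40, 32U15}
\keywords{Plurifine topology, finely subharmonic function, quasicontinuity, Dirichlet integral}

\begin{abstract}
El Kadiri, Fuglede and Wiegerinck proved that a function which is plurifinely locally bounded from above is weakly plurifinely plurisubharmonic exactly when it is finely hypoharmonic in every complex affine coordinate system. A short proof is given, based on approximation from below by ordinary plurisubharmonic functions and an integration by parts. The same argument gives their theorem on composition with weakly plurifinely holomorphic maps. An example shows that the boundedness hypothesis cannot be omitted.
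\end{abstract}

\maketitle

\section{Introduction}

The \emph{plurifine topology} $\F$ on $\C^n$, which goes back to Fuglede \cite{F3}, is generated by the plurisubharmonic (psh) functions. An $\F$-open set may have no Euclidean interior points, so functions on it cannot be smoothed by convolution. It does meet each complex line in a finely open set, where the theory of finely subharmonic functions \cite{F1} applies. This leads to the \emph{weakly $\F$-psh} functions of \cite{ElKa}, \cite{EW1} (Definition 2.1). The central result about them is due to El Kadiri, Fuglede and Wiegerinck \cite[Theorem 3.1]{EFW}: among functions that are $\F$-locally bounded from above, they are those which are finely hypoharmonic in $\R^{2n}$ after every complex affine change of variables (Theorem 3.1 below).

The proof in \cite{EFW}, outlined again in \cite{W}, first translates fine subharmonicity into positivity of a Riesz measure on a finely open set. It then disintegrates that measure for one implication, and uses the slicing of currents from \cite{BT3} for the other. A second proof of the first implication uses the fine theory of Beppo Levi functions. These are the proofs known to us; we have not been able to consult the monograph \cite{EF}.

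None of these tools is needed here. Either condition in the theorem makes a bounded function, $\F$-locally, the almost everywhere limit of ordinary psh minorants (Lemma 2.2). This gives fine subharmonicity in $\R^{2n}$ at once, and also on almost every line parallel to a given one. To reach the given line we show that the Dirichlet integral of the slices of a psh function is superharmonic in the parameter (Lemma 3.2). Apart from basic fine potential theory, we quote only standard facts about ordinary psh functions, the deepest being quasicontinuity.

Several ideas are borrowed. The truncation in Lemma 2.2 and part (a) of that lemma are due to El Marzguioui and Wiegerinck \cite[\S3]{EW2}, following \cite{F1}. They also used quasicontinuity, to obtain a weak Brelot property. The result closest to part (b) is that of El Kadiri and Wiegerinck \cite{EKW}, who approximate by psh functions in Dirichlet norm and, outside a pluripolar set, $\F$-locally uniformly. The computation in Lemma 3.2 is a one-variable case of the known plurisubharmonicity of the Monge--Amp\`ere energy in families, cf.\ \cite[\S6]{BBGZ}. What we add is the way these ideas are combined.

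A word on the statement is necessary. In the arXiv version of \cite{EFW}, whose numbering we follow, Theorem 3.1 is printed without the boundedness hypothesis, although the proof uses it and the introduction assumes $\F$-upper semicontinuity. The journal version includes it. Example 3.4 shows that the assertion is false without it, so the form proved here is the full theorem.

In Section 4 the same lemmas yield the other principal result of \cite{EFW}, that composition with weakly $\F$-holomorphic maps preserves weak $\F$-plurisubharmonicity and weak $\F$-holomorphy (Theorem 4.3). No plurifinely biholomorphic maps have to be constructed.

\section{Definitions and approximation of weakly $\F$-plurisubharmonic functions}

Unqualified topological terms are Euclidean, and ``a.e.'' refers to Lebesgue measure. As in \cite{F1}, a finely hypoharmonic function takes values in $[-\infty,+\infty[$ and may be identically $-\infty$ on some fine components. If it is finite, it is finely subharmonic.

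\begin{definition}
Let $\Omega\subset\C^n$ be $\F$-open and let $f:\Omega\to[-\infty,+\infty[$.
\begin{enumerate}
\item[(i)] $f$ has \emph{property} (L) if $f|L\cap\Omega$ is finely hypoharmonic for every complex line $L$.
\item[(ii)] $f$ has \emph{property} (A) if $f\circ h$ is finely hypoharmonic on $h^{-1}(\Omega)\subset\R^{2n}$ for every complex affine bijection $h$ of $\C^n$.
\item[(iii)] $f$ is \emph{weakly $\F$-psh} if it is $\F$-upper semicontinuous and has property (L).
\end{enumerate}
\end{definition}

We use three facts from fine potential theory in $\R^N$, $N\ge2$.

\begin{enumerate}
\item[(P1)] Fine hypoharmonicity is a finely local property. It holds for subharmonic functions and is preserved by sums, positive multiples, finite maxima and decreasing limits \cite[\S\S8--9]{F1}.
\item[(P2)] A bounded finely subharmonic function on an open set is subharmonic \cite[Theorem 9.8]{F1}.
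\item[(P3)] Let $f$ be bounded and finely continuous on a finely open set. If $f_k\le f$ are finely hypoharmonic and $f_k\to f$ a.e., then $f$ is finely subharmonic.
\end{enumerate}

Indeed, null sets have no fine interior, so in (P3) the function $f$ is the finely upper semicontinuous regularization of $\sup_k f_k$. Such a regularization is finely hypoharmonic by \cite[Lemma 11.2]{F1}.

We also use three facts about ordinary psh functions.

\begin{enumerate}
\item[(Q1)] Every $\F$-neighborhood of a point $a$ contains a set $\{z\in B:\phi(z)>0\}$, where $B$ is a ball about $a$, $\phi$ is bounded and psh near $\overline B$, and $\phi(a)>0$ \cite{BT2}, \cite[Theorem 2.3]{EW1}. We may normalize $\phi(a)=3$.
\item[(Q2)] (Lelong.) A bounded function $u$ on an open set is psh if it is subharmonic on every complex line \cite[p.~24]{Le}. It is also psh if $u\circ h$ is subharmonic for every complex affine bijection $h$ \cite[Theorem 2.9.12]{K}.
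\item[(Q3)] (Bedford--Taylor.) If $\phi$ is psh near a closed ball $\overline B$, there are open sets $G_k\subset B$ and psh functions $\omega_k:B\to[-1,0]$ such that $\phi|B\setminus G_k$ is continuous, $\omega_k=-1$ on $G_k$, and $\omega_k\to0$ a.e.
\end{enumerate}

Statement (Q3) is the quasicontinuity theorem \cite{BT1}, \cite[Theorem 3.5.5]{K}, in the following form. Take $G_k$ of capacity less than $2^{-k}$ relative to a slightly larger ball, say the unit ball, and let $\omega_k$ be its relative extremal function. Then $\int(dd^c\omega_k)^n<2^{-k}$ by \cite[Proposition 4.7.2]{K}. The comparison principle, applied to $\omega_k$ and $\varepsilon(|z|^2-1)$, bounds the volume of $\{\omega_k<-\varepsilon\}$ by a constant times $\varepsilon^{-n}2^{-k}$. Hence $\omega_k\to0$ a.e.

\begin{lemma}
Let $f$ be bounded and have property {\rm(L)} or {\rm(A)} on an $\F$-open set containing $a$. Then $a$ has an $\F$-open neighborhood $W$ such that:
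\begin{enumerate}
\item[(a)] on $W$, $f$ is the difference of two bounded psh functions defined on a ball containing $W$; in particular $f$ is $\F$-continuous there;
\item[(b)] there are bounded psh functions $f_k$, each defined on an open set containing $W$, such that $f_k\le f$ on $W$ and $f_k\to f$ a.e.\ on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $-1\le f\le0$. Choose $B$ and $\phi$ by (Q1) so that $f$ is defined on $U=\{z\in B:\phi(z)>0\}$. Suppose that $D\subset B$ is open and that $\psi$ is a bounded psh function on $B$ with $\psi<-1$ on $D\setminus U$. Define
\[
T\psi=\max\{f+\psi,-1\}\ \text{ on } D\cap U,\qquad T\psi=-1\ \text{ on } D\setminus U .
\]
On $D\cap U$ this function inherits (L) or (A) from $f$, and on the open set $D\cap\{\psi<-1\}$ it is constant. These two sets cover $D$. By (P1), (P2) and (Q2), $T\psi$ is psh on $D$.

(a) Take $D=B$ and $\psi=\phi-2$. Then $f=T\psi-\psi$ on $W=\{z\in B:\phi(z)>2\}$.

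(b) Take $G_k$ and $\omega_k$ from (Q3). The set $D_k=U\cup G_k$ is open, because its complement $\{z\in B\setminus G_k:\phi(z)\le0\}$ is closed in $B$. Since $2\omega_k=-2$ on $D_k\setminus U$, the function $f_k=T(2\omega_k)$ is psh on $D_k$. On $U$ we have $f+2\omega_k\le f_k\le f$.
\end{proof}

\section{The characterization by fine subharmonicity}

\begin{theorem}[\cite{EFW}]
Let $\Omega\subset\C^n$ be $\F$-open. A function $f:\Omega\to[-\infty,+\infty[$ is weakly $\F$-psh if and only if it is $\F$-locally bounded from above and $f\circ h$ is finely hypoharmonic on $h^{-1}(\Omega)\subset\R^{2n}$ for every complex affine bijection $h$ of $\C^n$. Such a function is $\F$-continuous.
\end{theorem}

Under either condition $f$ is $\F$-locally bounded from above. The functions $\max\{f,-N\}$ are then $\F$-locally bounded, inherit (L) or (A), and decrease to $f$. They are $\F$-continuous by Lemma 2.2(a), and hence so is $f$. By (P1) it remains to prove that (L) and (A) are equivalent for a bounded function $f$ on a set $W$ as in Lemma 2.2.

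\begin{proof}[Proof of the `only if' part]
The functions $f_k\circ h$ are subharmonic near $h^{-1}(W)$. On that set they lie below $f\circ h$ and converge to it a.e., and $f\circ h$ is finely continuous by Lemma 2.2(a). Apply (P3).
\end{proof}

For the converse we must pass from almost every line to every line. For a function $u(t,\zeta)$, with $t\in\C$ and $\zeta\in\C^m$, write $u^\zeta=u(\cdot,\zeta)$. Let $M_r$ denote the mean value over $|\zeta|<r$. Let $\D$ be the unit disc, and give the Sobolev space $H^1_0(\D)$ the Dirichlet inner product $\langle a,b\rangle=\int_\D\nabla a\cdot\nabla b$, with norm $\|\cdot\|$.

\begin{lemma}
Let $B$ be a ball about $0$ in $\C^m$ and let $u:\D\times B\to[-2,-1]$ be psh. Put $\tilde u=\max\{u,\log|t|\}$, so that $\tilde u=u$ for $|t|<e^{-2}$. Then $\tilde u^\zeta\in H^1_0(\D)$, and
\[
M_r\bigl(\|\tilde u^\zeta-\tilde u^0\|^2\bigr)\to0\qquad\text{as }r\to0.
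\]
\end{lemma}

\begin{proof}
Each $\tilde u^\zeta$ lies in the class $S$ of subharmonic functions $\D\to[-2,0]$ that equal $\log|t|$ for $|t|\ge\frac12$. Up to sign these are bounded Green potentials of measures of mass $2\pi$. So $S\subset H_0^1(\D)$, and Green's formula $\langle a,b\rangle=-\int a\,\Delta b$ holds on $S$. For $a,b\in S$ it gives $\|a\|^2\le4\pi$ and
\begin{align}
\|a-b\|^2&=\|a\|^2-\|b\|^2+2\int(a-b)\,\Delta b,\label{e1}\\
\|a-b\|^2&\le\int(a-b)\,\Delta b\qquad\text{if }a\ge b.\label{e2}
\end{align}

Extend $\tilde u$ by $\log|t|$ for $|t|\ge1$, and let $w$ be its convolution with a radial mollifier of small radius. Then $w$ is smooth and psh, and $w^\zeta\in S$. If $s$ is a coordinate of $\zeta$, the derivative $w_s$ vanishes for $|t|\ge\frac12$. Integrating by parts in $t$ we get $\partial_s\|w^\zeta\|^2=-8\int_\D w_s\,w_{t\bar t}$, and then
\[
\partial_{\bar s}\partial_s\|w^\zeta\|^2
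=-8\int_\D\bigl(w_{s\bar s}\,w_{t\bar t}-|w_{s\bar t}|^2\bigr)\le0,
\]
since the complex Hessian of $w$ is positive semidefinite. Hence $M_r(\|w^\zeta\|^2)\le\|w^0\|^2$. As the radius of the mollifier shrinks, $w^\zeta$ decreases to $\tilde u^\zeta$, and converges in norm by \eqref{e2}. Bounded convergence gives $M_r(\|\tilde u^\zeta\|^2)\le\|\tilde u^0\|^2$. By \eqref{e1},
\[
M_r\bigl(\|\tilde u^\zeta-\tilde u^0\|^2\bigr)\le2\int\bigl(M_r(\tilde u^\zeta)-\tilde u^0\bigr)\,\Delta\tilde u^0 .
\]
For every $t$ the integrand decreases to $0$ with $r$, because $\tilde u(t,\cdot)$ is subharmonic.
\end{proof}

\begin{proposition}
Let $u,v$ be bounded psh functions on an open set containing the $\F$-open set $W\subset\C^n$, and let $f=u-v$. Suppose that functions $f_k\le f$ with property {\rm(L)} on $W$ converge to $f$ a.e.\ on $W$. Then $f$ has property {\rm(L)} on $W$.
\end{proposition}

\begin{proof}
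For $n=1$ this is (P3). For $n\ge2$, fix a line $L$ and a point of $L\cap W$. Choose affine coordinates $(t,\zeta)\in\C\times\C^{n-1}$ centered at that point, with $L=\{\zeta=0\}$. Call $\zeta$ \emph{good} if $f^\zeta$ is finely subharmonic on $\{t:(t,\zeta)\in W\}$. By Fubini's theorem and (P3), almost every $\zeta$ is good.

After a dilation, $u$ and $v$ are defined on a set $\D\times B$. By (Q1) we may suppose that there is a bounded psh function $\phi$ on this set with $\phi(0)>1$ and $\{\phi>0\}\subset W$. We may also assume $-1\le f\le0$ on $\D\times B$. Apply Lemma 3.2 to $u$, $v$ and $\phi$, each rescaled to take values in $[-2,-1]$. Since absolute values preserve the Dirichlet norm, we obtain good points $\zeta_j$ and functions $d_j\in H^1_0(\D)$ such that $\|d_j\|\to0$ and
\[
d_j=|u^{\zeta_j}-u^0|+|v^{\zeta_j}-v^0|+|\phi^{\zeta_j}-\phi^0|
\qquad\text{on }D=\{|t|<e^{-2}\}.
\]

Let $p_j$ be the element of least norm in the closed convex set $\{p\in H^1_0(\D):p\ge d_j\text{ a.e.}\}$. Then $\|p_j\|\le\|d_j\|$, so $p_j\to0$ a.e.\ after passing to a subsequence. Also $\langle p_j,\chi\rangle\ge0$ for every test function $\chi\ge0$, so we may take $p_j$ superharmonic. By fine continuity, $p_j\ge d_j$ everywhere on $D$.

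On the finely open set $V=\{t\in D:\phi^0(t)>1\}$, which contains $0$, put
\[
g_j=\max\{f^{\zeta_j}-p_j,\,-1\}.
\]
This function is finely subharmonic where $\phi^{\zeta_j}>0$, and it is constant where $p_j>1$. These two finely open sets cover $V$, because $p_j\ge\phi^0-\phi^{\zeta_j}$. So $g_j$ is finely subharmonic on $V$. Finally $f^0-2p_j\le g_j\le f^0$, and (P3) shows that $f^0$ is finely subharmonic on $V$.
\end{proof}

\begin{proof}[Proof of the `if' part of Theorem 3.1]
Parts (a) and (b) of Lemma 2.2 supply the hypotheses of Proposition 3.3.
\end{proof}

The theorem is now proved. The following example, which is not used elsewhere, shows that property (A) alone is insufficient.

\begin{example}
Let $B$ be the unit ball in $\C^2$, with coordinates $(z,w)$. For $k\ge2$ put
\[
\delta_k=e^{-k^3},\qquad \ell_k=w-\frac zk-\delta_k^2,\qquad q_k=\log^+\Bigl|\frac{\delta_kz^{k^2}}{\ell_k}\Bigr| .
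\]
Let $\Omega=\{x\in B:\ell_k(x)\ne0\text{ for all }k\}$ and $f=\sup_kq_k$. We claim that $\Omega$ is $\F$-open and that $f$ has property (A), but that $f$ is unbounded on every $\F$-neighborhood of $0\in\Omega$. In particular $f$ is not weakly $\F$-psh.

The function $q_k$ is psh where $\ell_k\neq0$, and vanishes outside
\[
X_k=\{x\in B:|\ell_k|<\delta_k|z|^{k^2}\}.
\]
Consider the negative psh functions $\psi_s=\sum_kk^{-s}\log|\ell_k/3|$ on $B$, for $s=2,5$. Both are finite on $\Omega\setminus\{0\}$, because $\liminf_k k|\ell_k(x)|>0$ for $x\ne0$. Also $\psi_5(0)$ is finite, so $\Omega=\{\psi_5>-\infty\}$ is $\F$-open. Since $\psi_2\le-k$ on $X_k$, on each set $\{\psi_2>-N\}$ the function $f$ is the maximum of finitely many $q_k$. Thus $f$ is finite and has property (A) on $\Omega\setminus\{0\}$.

Next let $r=e^{-i}$ with $i\ge1$. The set $X_k\cap B(0,r)$ is empty unless $\delta_k^2<3r$, and so is empty for $i>3k^3$. It lies in the cylinder $\{|z|<r,\ |\ell_k|<\rho\}$ with $\rho=\delta_kr^{k^2}$. The Newtonian capacity of this cylinder is at most $Cr^2/\log(r/\rho)$, with $C$ absolute. For $X=\bigcup_kX_k$ we get
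\[
\sum_{i\ge1}e^{2i}\operatorname{cap}\bigl(X\cap B(0,e^{-i})\bigr)
\le\sum_{k\ge2}\ \sum_{i=1}^{3k^3}\frac{C}{(k^2-1)\,i}<\infty .
\]
An affine bijection $h$ changes distances and capacities by bounded factors. By Wiener's criterion, $h^{-1}(X)$ is therefore thin at $h^{-1}(0)$, a point which it does not contain. So $f\circ h$ vanishes on a fine neighborhood of that point, and $f$ has property (A) on all of $\Omega$.

On the circle $\Gamma_k=\{(z,z/k):|z|=e^{-k/2}\}$ we have $q_k=k^3/2$. This circle bounds an analytic disc centered at $0$. By (Q1) and the maximum principle, every $\F$-neighborhood of $0$ meets $\Gamma_k$ for all large $k$. This proves the claim.
\end{example}

\section{Invariance under weakly $\F$-holomorphic maps}

A function $g$ on a finely open subset of $\C$ is \emph{finely holomorphic} if each point has a compact fine neighborhood $K$ on which $g$ is a uniform limit of functions holomorphic near $K$. An equivalent condition is that $g(t)$ and $tg(t)$ be finely harmonic; see \cite{Ly}, \cite[\S3]{F2}.

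\begin{definition}
A map $h$ from an $\F$-open set $U\subset\C^m$ to $\C^n$ is \emph{weakly $\F$-holomorphic} if its components are $\F$-continuous and their restrictions to complex lines are finely holomorphic. For $m=1$ we call $h$ a \emph{finely holomorphic curve}.
\end{definition}

The next lemma is contained in \cite[Proposition 2.9 and Theorem 2.10]{EFW}. We repeat the short argument.

\begin{lemma}
Let $h:U\to\C^n$ be weakly $\F$-holomorphic. If $\psi$ is psh on an open set $D\subset\C^n$, then $\psi\circ h$ is weakly $\F$-psh on $h^{-1}(D)$. Moreover, $h$ is continuous when both spaces carry the plurifine topology.
\end{lemma}

\begin{proof}
The set $h^{-1}(D)$ is $\F$-open and $\psi\circ h$ is $\F$-upper semicontinuous. The restriction $g$ of $h$ to a line is finely locally a uniform limit of holomorphic maps $g_j$. If $\psi$ is finite and continuous, then $\psi\circ g_j\to\psi\circ g$ finely locally uniformly. Subtracting small constants and applying (P3), we see that $\psi\circ g$ is finely subharmonic. A general $\psi$ is locally a decreasing limit of such functions, and (P1) applies. By Theorem 3.1, $\psi\circ h$ is $\F$-continuous, and the last assertion follows from (Q1).
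\end{proof}

\begin{theorem}[{\cite[Theorem 4.6]{EFW}}]
Let $U\subset\C^m$ and $\Omega\subset\C^n$ be $\F$-open, and let $h:U\to\C^n$ be weakly $\F$-holomorphic. If $f$ is weakly $\F$-psh, resp.\ weakly $\F$-holomorphic, on $\Omega$, then so is $f\circ h$ on $h^{-1}(\Omega)$.
\end{theorem}

\begin{proof}
By Lemma 4.2, $h^{-1}(\Omega)$ is $\F$-open and $f\circ h$ is $\F$-continuous. Restricting to a line, we may replace $h$ by a finely holomorphic curve $g$.

Suppose first that $f$ is weakly $\F$-psh. As in Section 3, we may assume that $f$ is $\F$-locally bounded. Fix $t_0\in g^{-1}(\Omega)$, and a finely open Borel set $V\ni t_0$ on which $g$ is continuous. Take $W$, $f=u-v$ and $f_k$ from Lemma 2.2 at the point $g(t_0)$. The map
\[
H(t,\zeta)=g(t)+\zeta
\]
is weakly $\F$-holomorphic on $V\times\C^n$. By Lemma 4.2, the bounded functions $u\circ H$, $v\circ H$ and $f_k\circ H$ are weakly $\F$-psh on the $\F$-open set $H^{-1}(W)$, which contains $(t_0,0)$.

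Apply Lemma 2.2(a) to $u\circ H$ and $v\circ H$. It shows that, on a smaller $\F$-neighborhood of $(t_0,0)$, the function $f\circ H$ is a difference of bounded psh functions. Since $H(t,\cdot)$ is a translation, the preimage under $H$ of a null set is null, by Fubini's theorem. So the minorants $f_k\circ H$ converge to $f\circ H$ a.e. By Proposition 3.3, $f\circ H$ has property (L) on that neighborhood. On the line $\zeta=0$ this says that $f\circ g$ is finely subharmonic on a fine neighborhood of $t_0$.

Suppose next that $f$ is weakly $\F$-holomorphic. Then so are $(t,z)\mapsto f(z)$ and $(t,z)\mapsto tf(z)$ on $\C\times\Omega$. Their real and imaginary parts, with either sign, are weakly $\F$-psh. Apply the first part to the curve $t\mapsto(t,g(t))$. It shows that $f(g(t))$ and $tf(g(t))$ are finely harmonic, so $f\circ g$ is finely holomorphic.
\end{proof}

\end{document}
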